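# Solvability of Order-Preserving Systems of Backward Stochastic Differential Equations with Quadratic Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider systems of quadratic backward stochastic differential equations, driven by continuous martingales, that preserve the order defined by a convex cone. Every such system has a least and a greatest solution between an ordered subsolution and supersolution. No smallness, Markov property or Lyapunov function is assumed. We also show that comparison is rigid: if the cone has no one-dimensional direct summand, it forces the generator to be a polynomial of degree at most two in $Z$.

**Key words and phrases:** Backward stochastic differential equation, comparison theorem, convex cone, BMO-martingale, Riccati equation.

**Mathematics Subject Classification (2020):** 60H10, 60G44, 15B48, 93E20.

## 1. Introduction

This paper proves that, for systems of backward stochastic differential equations (BSDEs) with quadratic growth, comparison implies existence.

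Scalar quadratic BSDEs were solved by Kobylanski [14] in a Brownian filtration, and by Tevzadze [24] and Morlais [17] in a general continuous filtration. Tevzadze also solved systems with small terminal values, by a contraction in BMO. For large terminal values a system may have no solution (Frei and dos Reis [8]). Positive results use a special structure. They concern martingales in convex geometry [4], Markovian systems [3, 26], and diagonal or triangular systems and their relatives [10, 12, 6]. Recently Wang [25] proved existence for a family of two-player games and showed that uniqueness can fail.

The matrix Riccati equation of Bismut [2] has stood apart from this theory. Its solvability was on Peng's list of open problems [18] and was proved by Tang [23] through the associated control problem. Du [5] treated indefinite weights by means of subsolutions.

Scalar equations and the Riccati equation both preserve an order. Hu and Peng [9] characterized this property for Lipschitz vector and matrix equations. We show that, for an arbitrary proper cone, it is sufficient for solvability between barriers (Theorem 1). Together with the comparison theorem (Theorem 2), this gives the scalar theorem of [24] and the solvability theorem of [23] by a single argument, in any continuous filtration. It also gives existence for fully coupled matrix equations that are neither convex nor concave.

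Our algebraic hypothesis is equivalent to comparison (Theorem 3), and Theorem 4 describes the generators that satisfy it. In particular, for symmetric matrices the Riccati form in $Z$ is the only possibility. These results do not settle the solvability of general quadratic systems, since they say nothing about systems that preserve no order.

Several tools are borrowed. Monotone iteration with a damping term is classical [20]; for monotone iterations applied to Riccati BSDEs see [11]. Each step of our iteration is solved by a variant of Tevzadze's contraction. Energy estimates by Lyapunov functions follow [1, 26], but here the Lyapunov function is constructed from the order. Theorem 4 is related to the rigidity of order isomorphisms [27, 15] and, for the Lorentz cone, to Liouville's theorem on conformal vector fields.

Section 2 contains the assumptions and the main statement, which is proved in Section 3. Section 4 gives the comparison theorem, examples and the converse. Section 5 describes the structure of the generators.

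## 2. Definitions and assumptions

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions, and suppose that all local martingales are continuous. The horizon $T$ is a finite stopping time. Let $M$ be an $\mathbb R^n$-valued local martingale with $\langle M^i,M^j\rangle=\delta_{ij}K$. The case $d\langle M\rangle=\sigma\sigma^*dK$ of [24] reduces to this one on replacing $M$ by $\sigma^{-1}\cdot M$. We study the $\mathbb R^d$-valued equation
$$
dY_t=-f(t,Y_t,Z_t)\,dK_t-g(t,Y_t,dN_t)+\sum_{j=1}^nZ_{j,t}\,dM^j_t+dN_t,\qquad Y_T=\xi. \tag{2.1}
$$
Here $Z=(Z_1,\dots,Z_n)\in(\mathbb R^d)^n$, and $N$ is a local martingale orthogonal to $M$. The map $g(t,y,u)=\sum g_{\alpha\beta}(t,y)u^\alpha u^\beta$ is an $\mathbb R^d$-valued quadratic form in $u\in\mathbb R^d$, and $g(t,y,dN)$ means $\sum g_{\alpha\beta}(t,y)\,d\langle N^\alpha,N^\beta\rangle$.

For a vector or matrix local martingale $L$, the sum of the brackets of its entries is denoted by $\langle L\rangle$. For a continuous adapted process $J$ of finite variation put
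$$
\|J\|_*=\sup_\tau\Big\|E\Big(\int_\tau^T|dJ|\,\Big|\,\mathcal F_\tau\Big)\Big\|_\infty ,
$$
where $\tau\le T$ runs over stopping times. Thus $L\in\mathrm{BMO}$ means $\|\langle L\rangle\|_*<\infty$. We use two standard facts [13]: the energy inequality $E(\int_0^T|dJ|)^2\le2\|J\|_*^2$, and the uniform integrability of the stochastic exponential of a scalar BMO-martingale. The letter $c$ denotes constants that may change from line to line.

**The order.** Let $C\subset\mathbb R^d$ be a *proper cone*: closed, convex, with nonempty interior and containing no line. We write $x\le y$ if $y-x\in C$, and $x\ll y$ if $y-x\in\operatorname{int}C$. For vector processes, "increasing" and "decreasing" refer to this order. Elements of the dual cone $C^*$ are row vectors. Fix $e\in\operatorname{int}C$ and $\ell_0\in\operatorname{int}C^*$. Then
$$
|x|\le c\,\ell_0x\quad(x\in C),\qquad |\ell|\le c\,\ell e\quad(\ell\in C^*),\qquad x\le c|x|e\quad(x\in\mathbb R^d). \tag{2.2}
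$$

Put $\Pi=\{(v,\ell)\in C\times C^*:\ell v=0\}$. Let $\mathcal A_n$ be the set of tuples $(a,b_1,\dots,b_n)$ of $d\times d$ matrices such that
$$
\ell b_jv=0\quad(1\le j\le n),\qquad \ell av\ge\tfrac12\sum_j\ell b_j^2v\qquad\text{for all }(v,\ell)\in\Pi .
$$

The variable $y$ ranges over a nonempty open order interval $U=\{y:y_-\ll y\ll y_+\}$. A generator defined on a larger set is simply restricted to $U$. Every compact subset of $U$ lies in a closed order interval contained in $U$, and closed order intervals are compact.

We suppose that $f$ and $g$ are predictable, and of class $C^1$ in $(y,z)$ and $(y,u)$. We use the following conditions, which are required for all values of the arguments.

**A)** There are a constant $\theta$ and a predictable process $r$ with $\|\int r^2dK\|_*<\infty$ such that
$$
|f|+|f_y|+|f_z|^2\le\theta(r_t^2+|z|^2),\qquad |g|+|g_y|+|g_u|^2\le\theta|u|^2 .
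$$

**B)** $(f_y,f_{z_1},\dots,f_{z_n})\in\mathcal A_n$ and $(g_y,g_u)\in\mathcal A_1$.

**Remark 1.** Condition B) is the infinitesimal form of comparison (Theorem 3). It is void when $d=1$. For the positive orthant it says that each component of the generator depends only on its own component of $z$ or $u$, and increases in the other components of $y$.

Let $Y$ be continuous, adapted and $U$-valued, and let $L=\sum Z_j\cdot M^j+N$ be a local martingale with $N\perp M$. Put
$$
F(Y,L)=\int_0^\cdot f(s,Y_s,Z_s)\,dK_s+\int_0^\cdot g(s,Y_s,dN_s).
$$
The local martingale part of a semimartingale $Y$ is denoted by $L^Y$, with $L^Y_0=0$. If $Y$ is a continuous semimartingale with values in a nonrandom compact subset of $U$, we set
$$
H(Y)=Y-Y_0-L^Y+F(Y,L^Y),\qquad \Gamma^Y=\int_0^\cdot r^2dK+\langle L^Y\rangle .
$$
Such a $Y$ is a *solution* if $H(Y)=0$. It is a *subsolution* if $H(Y)$ is increasing, and a *supersolution* if $H(Y)$ is decreasing.

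Our main result is the following.

**Theorem 1.** *Assume A) and B). Let $\underline Y\le\overline Y$ be a subsolution and a supersolution, and let $\xi$ be $\mathcal F_T$-measurable with $\underline Y_T\le\xi\le\overline Y_T$. Then (2.1) has a solution with $\underline Y\le Y\le\overline Y$. All such solutions have $L^Y\in\mathrm{BMO}$, and among them there are a least and a greatest one.*

**Remark 2.** If $f(t,y,0)=0$, constants are solutions. In that case (2.1) is solvable for every $\xi$ with values in a compact subset of $U$.

## 3. Existence of solutions

Throughout this section A) and B) are in force. We begin with some geometry of the cone.

Let $\mathcal Q$ be the closed convex cone of matrices $m$ with $\ell mv\ge0$ on $\Pi$. Schneider and Vidyasagar [22] proved two facts about it.

- A matrix $m$ belongs to $\mathcal Q$ if and only if $\exp(tm)C\subset C$ for all $t\ge0$.
- If $m\in\mathcal Q$, the largest real part of the eigenvalues of $m$ is itself an eigenvalue, with an eigenvector in $C$.

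Hence $\mathfrak g=\mathcal Q\cap(-\mathcal Q)$ is the Lie algebra of the closed subgroup $\operatorname{Aut}(C)\subset GL_d$ of matrices that map $C$ onto $C$. The condition $(a,b)\in\mathcal A_n$ says that $b_j\in\mathfrak g$ and $a-\frac12\sum b_j^2\in\mathcal Q$.

We also use the Koszul–Vinberg function
$$
\Phi(x)=\log\int_{C^*}\exp(-\ell x)\,d\ell,\qquad x\in\operatorname{int}C .
$$
It is smooth, has a positive definite Hessian, and tends to $+\infty$ at $\partial C$ [7, §I.3]. Clearly $\Phi(tx)=\Phi(x)-d\log t$ and $x^\sharp:=-D\Phi(x)\in C^*\setminus\{0\}$.

**Lemma 1.** *(i) We have $\ell b^2v\ge0$ for $b\in\mathfrak g$ and $(v,\ell)\in\Pi$. The set $\mathcal A_n$ is closed and convex.*

*(ii) For $x\in\operatorname{int}C$, $b\in\mathfrak g$ and $\zeta\in\mathbb R^d$,*
$$x^\sharp bx=\operatorname{tr}b,\qquad x^\sharp b\zeta=D^2\Phi(x)(\zeta,bx).$$

*(iii) For $x\in\operatorname{int}C$, $(a,b)\in\mathcal A_n$ and $\zeta_j\in\mathbb R^d$,*
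$$
x^\sharp\Big(ax+\sum b_j\zeta_j\Big)+\tfrac12\sum D^2\Phi(x)(\zeta_j,\zeta_j)\ge\operatorname{tr}\Big(a-\tfrac12\sum b_j^2\Big).
$$

*Proof.* The function $t\mapsto\ell\exp(tb)v$ is nonnegative and vanishes at $0$, so $\ell b^2v\ge0$. A nonnegative quadratic form on $\mathfrak g$ is convex, and (i) follows.

Let $m\in\mathcal Q$ and $t\ge0$. The substitution $\ell\mapsto\ell\exp(tm)$ maps $C^*$ into itself, so $\Phi(\exp(tm)x)\le\Phi(x)-t\operatorname{tr}m$. Therefore $x^\sharp mx\ge\operatorname{tr}m$, with equality if $m\in\mathfrak g$. Differentiating this equality in $x$ gives the second identity in (ii).

Finally put $m=a-\frac12\sum b_j^2$. By (ii), the left side of (iii) equals
$$x^\sharp mx+\tfrac12\sum D^2\Phi(x)(\zeta_j+b_jx,\zeta_j+b_jx),$$
which is at least $\operatorname{tr}m$. ∎

Averaging the derivatives of $f$ over a segment and using (i), we obtain
$$
f(t,y,z)-f(t,y',z')=a(y-y')+\sum b_j(z_j-z_j'), \tag{3.1}
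$$
where $(a,b)\in\mathcal A_n$ and $|a|+|b|^2\le c(r_t^2+|z|^2+|z'|^2)$. The same holds for $g$, with $n=1$ and $r=0$.

The next lemma is the key point: an order-preserving system always has a Lyapunov function.

**Lemma 2.** *For every compact $I\subset U$ there are $\phi\in C^2(\mathbb R^d)$ and a constant $c$ such that, for $y\in I$, we have $D\phi(y)\in C^*$ and*
$$
\mathcal L\phi:=\tfrac12\sum_jD^2\phi(y)(z_j,z_j)-D\phi(y)f(t,y,z)\ge|z|^2-cr_t^2,
$$
$$
\tfrac12D^2\phi(y)(u,u)-D\phi(y)g(t,y,u)\ge|u|^2 .
$$

*Proof.* We write the argument for $f$. The argument for $g$ is the case $n=1$, $r=0$, and all constants are chosen to serve both.

*Step 1: a smoothed gauge.* Fix $\hat w\in U$ with $y\ll\hat w$ for all $y\in I$. Let $w\in U$ satisfy $w\ll\hat w$, and put $e_w=\hat w-w$. For $R\in\mathbb R$ define $s=s_R(y)$ by
$$
\Phi(x)=R,\qquad x=w+se_w-y\in\operatorname{int}C .
$$
Along the direction $e_w$ the function $\Phi$ decreases strictly from $+\infty$ to $-\infty$, so $s_R$ is well defined and smooth on $\mathbb R^d$. Implicit differentiation gives
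$$
Ds=\frac{x^\sharp}{x^\sharp e_w},\qquad D^2s(u,u)=\frac{D^2\Phi(x)(\zeta,\zeta)}{x^\sharp e_w},\qquad\text{where }\zeta=(Ds\,u)e_w-u .
$$
Thus $s_R$ is convex, $Ds_R\in C^*$, and $Ds_R$ is bounded uniformly in $R$. Since $\Phi$ is convex and decreasing,
$$
x^\sharp e_w\ge\Phi(x)-\Phi(x+e_w)\ge R-\Phi(e_w).
$$
As $R\to\infty$, the functions $s_R$ decrease to
$$
s_\infty(y)=\max\{\ell(y-w):\ \ell\in C^*,\ \ell e_w=1\}.
$$
Moreover $s_R<1$ on $I$ as soon as $R>\max_{y\in I}\Phi(\hat w-y)$.

*Step 2: a scalar inequality.* Choose $\delta>0$ such that $w+se_w\in U$ for $-\delta\le s\le1$. Let $R$ be large, let $y\in I$ satisfy $s=s_R(y)\ge-\delta$, and put $\nu_j=Ds\,z_j$. Apply (3.1) to the points $(w+se_w,(\nu_je_w)_j)$ and $(y,z)$. Their differences are $x$ and $\zeta_j=\nu_je_w-z_j$. By Lemma 1(iii) and A),
$$
\mathcal Ls\ge\frac{\operatorname{tr}(a-\frac12\sum b_j^2)}{x^\sharp e_w}-Ds\,f\big(t,w+se_w,(\nu_je_w)_j\big)\ge-c_w\big(r_t^2+|\nu|^2+R^{-1}|z|^2\big),
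$$
where $c_w$ does not depend on $R$.

Let $h(s)=((s+\delta)^+)^k$, with $k\ge3$ so large that $h''\ge4c_wh'$ on $(-\infty,1]$. Since $\mathcal L(h\circ s)=h'\mathcal Ls+\frac12h''|\nu|^2$, we get on all of $I$
$$
\mathcal L(h\circ s_R)\ge\tfrac14h''(s_R)\sum_j|Ds_R\,z_j|^2-c_w'\big(r_t^2+R^{-1}|z|^2\big). \tag{3.2}
$$

*Step 3: choice of the points $w$.* Fix $y_0\in I$ and a unit vector $u_0$. The cone $C$ is the intersection of its tangent half-spaces [19, Theorem 18.8] and contains no line. Hence there is $v\in\partial C$ at which $C$ has a unique supporting hyperplane $\ker\ell$, with $\ell u_0\ne0$.

Scale $v$ down so that $w=y_0+v$ is allowed in Step 1. Then $s_\infty(y_0)=0$, and $s_\infty$ is differentiable at $y_0$ with gradient $\ell/(\ell e_w)$. By convexity [19, Theorem 24.5], as $(y,R)\to(y_0,\infty)$ we have $s_R(y)\to0$ and $Ds_R(y)\to\ell/(\ell e_w)$. Thus $h''(s_R(y))|Ds_R(y)u|^2$ has a positive lower bound for $(y,u)$ near $(y_0,u_0)$ and all large $R$.

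Finitely many such neighbourhoods cover $I\times\{|u|=1\}$. Let $\phi_R$ be the sum of the corresponding functions $h\circ s_R$. By (3.2),
$$\mathcal L\phi_R\ge(\gamma-c/R)|z|^2-cr_t^2,$$
with $\gamma>0$ and $c$ independent of $R$. For large $R$, a multiple of $\phi_R$ has the required properties. ∎

We shall use the following consequence of the Kunita–Watanabe decomposition. Finitely many local martingales orthogonal to $M$ can be written simultaneously in the form $N=\sum_ku_k\cdot m^k$. Here the $m^k$ are finitely many scalar local martingales, orthogonal to each other and to $M$. Then
$$
g(t,Y,dN)=\sum_kg(t,Y,u_k)\,d\langle m^k\rangle. \tag{3.3}
$$

**Corollary 1.** *All subsolutions and supersolutions with values in a compact set $I\subset U$ satisfy $\|\Gamma^Y\|_*+\|H(Y)\|_*\le c_I$, for a constant $c_I$.*

*Proof.* Let $Y$ be a subsolution. Itô's formula, (3.3) and Lemma 2 give
$$
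d\phi(Y)\ge D\phi(Y)\,dL^Y+d\langle L^Y\rangle-cr^2dK .
$$
Localizing and taking conditional expectations bounds $\|\Gamma^Y\|_*$, and then A) bounds $\|F(Y,L^Y)\|_*$. Hence $E(\ell_0(H(Y)_T-H(Y)_\tau)\mid\mathcal F_\tau)$ is bounded. By (2.2) this bounds $\|H(Y)\|_*$.

For supersolutions replace $C$ by $-C$, which does not change B). ∎

We turn to linear equations. Let $A$ be a continuous adapted matrix process of finite variation, and let $B$ be a matrix local martingale. We write $\langle B,B\rangle$ and $\langle B,L\rangle$ for the brackets formed by the rule of matrix multiplication. Call $(A,B)$ *admissible* if $B$ takes values in $\mathfrak g$ and the increments of $A-\frac12\langle B,B\rangle$ lie in $\mathcal Q$.

For such a pair and a continuous semimartingale $V$, put
$$
\mathcal DV=V-V_0-L^V+\int_0^\cdot dA\,V+\langle B,L^V\rangle .
$$
Let $S$ be the invertible solution of $dS=S(dA+dB)$, $S_0=\mathbf 1$. Then
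$$
d(SV)=S\,d(\mathcal DV)+S(dB\,V+dL^V). \tag{3.4}
$$

**Lemma 3.** *For any $(Y,L)$ and $(Y',L')$ there is an admissible pair with*
$$
F(Y,L)-F(Y',L')=\int_0^\cdot dA\,(Y-Y')+\langle B,L-L'\rangle,
$$
$$
|dA|+d\langle B\rangle\le c\big(r^2dK+d\langle L\rangle+d\langle L'\rangle\big).
$$
*The constant depends only on $\theta,d,n$. In particular, for $L=L^Y$ and $L'=L^{Y'}$ we have $H(Y)-H(Y')=\mathcal D(Y-Y')$.*

*Proof.* Represent $N$ and $N'$ with the same $m^k$. Formula (3.1) gives predictable coefficients $(a,b_j)$ for $f$, and $(a'_k,b'_k)$ for each term of (3.3). Take
$$dA=a\,dK+\sum a_k'\,d\langle m^k\rangle,\qquad dB=\sum b_j\,dM^j+\sum b_k'\,dm^k .$$
All the assertions follow from orthogonality. ∎

**Lemma 4.** *If $(A,B)$ is admissible, then almost surely $S_s^{-1}S_tC\subset C$ for all $s\le t$.*

*Proof.* Solve the Stratonovich equation $dO=O\circ dB$, $O_0=\mathbf 1$. Its vector fields are tangent to the closed subgroup $\operatorname{Aut}(C)$, so $O$ stays in that group. Itô's formula shows that $\Psi=SO^{-1}$ satisfies
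$$
d\Psi=\Psi\,dJ,\qquad dJ=O\,d\big(A-\tfrac12\langle B,B\rangle\big)\,O^{-1}.
$$
The cone $\mathcal Q$ is invariant under conjugation by $\operatorname{Aut}(C)$, so the increments of $J$ lie in $\mathcal Q$. The matrix $\Psi_s^{-1}\Psi_t$ is a limit of ordered products of exponentials of such increments, and therefore maps $C$ into $C$. So does $S_s^{-1}S_t=O_s^{-1}\Psi_s^{-1}\Psi_tO_t$. ∎

**Lemma 5.** *Let $(A,B)$ be admissible, with $B\in\mathrm{BMO}$. Suppose there is a bounded continuous semimartingale $X\ge\varepsilon e$, where $\varepsilon>0$, such that $L^X\in\mathrm{BMO}$ and $\mathcal DX$ is decreasing. If $V$ is a bounded continuous semimartingale, $\mathcal DV$ is decreasing and $V_T\ge0$, then $V\ge0$.*

*Proof.* Fix $\tau$ and $\ell\in C^*\setminus\{0\}$, and put $\rho_t=\ell S_\tau^{-1}S_t$ for $t\ge\tau$. By Lemma 4, $\rho_t\in C^*\setminus\{0\}$. Hence $0<|\rho|\le c\,\rho X$ by (2.2), and
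$$
\Theta=\int_\tau^\cdot\frac{\rho\,(dB\,X+dL^X)}{\rho X}
$$
is a scalar BMO-martingale. By (3.4), $\rho X/\mathcal E(\Theta)$ is decreasing. Thus $|\rho|\le c\,\mathcal E(\Theta)$, and $\rho$ is of class (D).

Again by (3.4), $\rho V$ is a local supermartingale. It is of class (D), so $\ell V_\tau\ge E(\rho_TV_T\mid\mathcal F_\tau)\ge0$. ∎

If $\Lambda$ is a scalar continuous increasing process, the pair $(A-\Lambda\mathbf 1,B)$ is again admissible, and its operator is $\mathcal DV-\int V\,d\Lambda$. By (2.2), Lemma 5 applies to this pair with $X=e$ whenever $B\in\mathrm{BMO}$ and
$$
d\Lambda\ge c_e|dA|, \tag{3.5}
$$
where $c_e$ depends only on $C$ and $e$.

**Lemma 6.** *Let $(A^k,B^k)$ be admissible pairs with $\int_0^T|dA^k|+\langle B^k\rangle_T$ bounded in probability. Let $V^k\ge0$ be continuous semimartingales such that $\mathcal D^kV^k-J^k$ is decreasing, where the $J^k$ are continuous and adapted. If $|V_0^k|+\int_0^T|dJ^k|\to0$ in probability, then $\sup_t|V^k_t|\to0$ in probability.*

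*Proof.* By Itô's formula, both $|S^k|^2$ and $|(S^k)^{-1}|^2$ become nonnegative supermartingales after multiplication by $\exp(-c\int|dA^k|-c\langle B^k\rangle)$. Hence their suprema are bounded in probability.

Put $X^k=\ell_0S^kV^k$. Lemma 4 and (2.2) give $|V^k|\le c|(S^k)^{-1}|X^k$. By (3.4),
$$
0\le X^k\le\beta^k+\mu^k,\qquad \beta^k=X_0^k+\int_0^\cdot|\ell_0S^k|\,|dJ^k|,
$$
where $\mu^k$ is a local martingale starting at $0$ and $\beta_T^k\to0$ in probability. If we stop $\mu^k$ when $\beta^k\ge\varepsilon^2$, it is bounded below by $-\varepsilon^2$. The maximal inequality gives
$$P(\sup X^k>\varepsilon+\varepsilon^2)\le\varepsilon+P(\beta^k_T\ge\varepsilon^2),$$
and the lemma follows. ∎

We can now improve any subsolution by a step of fixed size.

**Proposition 1.** *Let $I\subset U$ be a closed order interval. There are $\varepsilon\in(0,1)$ and $c$ with the following property. Let $Y$ be a subsolution and $\overline Y^1,\overline Y^2$ supersolutions, all $I$-valued, with $Y\le\overline Y^i$ and $Y_T\le\xi\le\overline Y^i_T$ for $i=1,2$. Then there is a subsolution $Y'$ such that $Y\le Y'\le\overline Y^i$ and*
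$$
Y'_T=Y_T+\varepsilon(\xi-Y_T),\qquad H(Y')=(1-\varepsilon)H(Y)+\int_0^\cdot(Y'-Y)\,d\Lambda, \tag{3.6}
$$
*where $\Lambda$ is a scalar increasing process with $\|\Lambda\|_*\le c$.*

*Proof.* Put $L=L^Y$ and $\Gamma=\Gamma^Y+\Gamma^{\overline Y^1}+\Gamma^{\overline Y^2}$, so that $\|\Gamma\|_*\le3c_I$. Let $\lambda\ge1$. Consider the Banach space of pairs $(V,\Xi)$, where $V$ is bounded, continuous and adapted, $\Xi\in\mathrm{BMO}$ and $\Xi_0=0$, with the norm
$$
\|(V,\Xi)\|^2=\|V\|_\infty^2+\Big\|\lambda\int|V|^2d\Gamma+\langle\Xi\rangle\Big\|_* .
$$
We work in its closed ball of radius $\rho\le1$, where $\rho$ is smaller than the distance from $I$ to $\partial U$. Put
$$
G(V,\Xi)=F(Y+V,L+\Xi)-F(Y,L)-\lambda\int_0^\cdot V\,d\langle\Xi\rangle .
$$

*The fixed point map.* For bounded $\eta$ and $\|J\|_*<\infty$, the equation
$$
d\hat V=\lambda\hat V\,d\Gamma-dJ+d\hat\Xi,\qquad \hat V_T=\eta
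$$
has the bounded solution
$$\hat V_t=E\Big(\exp(-\lambda(\Gamma_T-\Gamma_t))\,\eta+\int_t^T\exp(-\lambda(\Gamma_s-\Gamma_t))\,dJ_s\,\Big|\,\mathcal F_t\Big).$$
Itô's formula for $|\hat V|^2$ and localization give
$$
|\hat V_\tau|^2+E\Big(\int_\tau^T2\lambda|\hat V|^2d\Gamma+d\langle\hat\Xi\rangle\,\Big|\,\mathcal F_\tau\Big)\le\|\eta\|_\infty^2+2E\Big(\int_\tau^T|\hat V||dJ|\,\Big|\,\mathcal F_\tau\Big). \tag{3.7}
$$
Define $(V,\Xi)\mapsto(\hat V,\hat\Xi)$ by taking $\eta=\varepsilon(\xi-Y_T)$ and $J=G(V,\Xi)+\varepsilon H(Y)$.

*Contraction.* Take two points $(V,\Xi)$ and $(V',\Xi')$ of the ball. Let $D$ be their distance and $\hat D$ the distance of their images. Write $\Delta$ for differences and put $\Sigma=\langle\Xi\rangle+\langle\Xi'\rangle$. Lemma 3 and the Kunita–Watanabe inequality give
$$
|d\Delta G|\le c_1\,d\Gamma^{1/2}\big(|\Delta V|^2d\Gamma+d\langle\Delta\Xi\rangle\big)^{1/2}+c_1\lambda\big(|\Delta V|\,d\Sigma+d\Sigma^{1/2}d\langle\Delta\Xi\rangle^{1/2}\big).
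$$
Here $c_1$ depends only on $\theta,d,n$, and the square roots refer to densities with respect to a common dominating measure. Since $\|\Sigma\|_*\le2\rho^2$, the second term has $\|\cdot\|_*$-norm at most $4c_1\lambda\rho D$.

Apply (3.7) to the difference of the images, and use Young's inequality on the first term. We obtain
$$
\hat D^2\le2c_1^2\lambda^{-1}D^2+16c_1\lambda\rho\,D\hat D .
$$
If $\lambda\ge16c_1^2$ and $\rho\le(64c_1\lambda)^{-1}$, this gives $\hat D\le D/2$.

By (3.7) and Corollary 1, the image of $(0,0)$ has norm at most $c\varepsilon$. Choose $\varepsilon$ so that this is at most $\rho/2$. The map then has a fixed point $(V,\Xi)$ in the ball, and $Y'=Y+V$ satisfies (3.6) with $\Lambda=\lambda(\Gamma+\langle\Xi\rangle)$.

*The inequalities.* The pairs given by Lemma 3 for $(Y',Y)$ and for $(\overline Y^i,Y')$ satisfy $|dA|+d\langle B\rangle\le c\,(d\Gamma+d\langle\Xi\rangle)$, with $c$ depending only on $\theta,d,n$. So $B\in\mathrm{BMO}$, and we may fix $\lambda$ at the outset so that (3.5) holds too. For the first pair,
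$$
\mathcal DV-\int V\,d\Lambda=-\varepsilon H(Y).
$$
For the second pair, with $W=\overline Y^i-Y'$,
$$
\mathcal DW-\int W\,d\Lambda=H(\overline Y^i)-(1-\varepsilon)H(Y)-\int(\overline Y^i-Y)\,d\Lambda .
$$
Both right sides are decreasing, and $V_T\ge0$, $W_T\ge0$. Lemma 5 yields $Y\le Y'\le\overline Y^i$. By (3.6), $Y'$ is a subsolution. ∎

**Lemma 7.** *Let $Y^k$ be a monotone sequence of subsolutions with values in a compact set $I\subset U$, and suppose that $E|H(Y^k)_T|\to0$. Then $Y^k$ converges uniformly in probability to a solution.*

*Proof.* By (2.2), $Y_0^k$ converges almost surely, and the variation of $H(Y^k)$ tends to $0$ in $L^1$. Take any sequences $k_i,m_i\to\infty$, ordered so that $V^i=Y^{m_i}-Y^{k_i}\ge0$. By Lemma 3 and Corollary 1, Lemma 6 applies with $J^i=H(Y^{m_i})-H(Y^{k_i})$. Hence $Y^k$ converges uniformly in probability to a continuous $I$-valued process $Y$.

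The variations of the drifts of the $Y^k$ are bounded in $L^2$, by Corollary 1 and the energy inequality. Itô's formula for $|Y^m-Y^k|^2$ therefore gives
$$
E\langle L^{Y^m}-L^{Y^k}\rangle_T\le c\,\big\|\sup_t|Y_t^m-Y_t^k|\big\|_{L^2}\to0 .
$$
Let $L$ be the limit of the martingales $L^{Y^k}$. By Lemma 3, $F(Y^k,L^{Y^k})\to F(Y,L)$ uniformly in probability. Thus $Y-Y_0-L+F(Y,L)=0$. ∎

*Proof of Theorem 1.* Let $I\subset U$ be a closed order interval containing the values of both barriers. Iterate Proposition 1, starting from $Y^0=\underline Y$, with $\overline Y^1=\overline Y^2=\overline Y$. This gives an increasing sequence of subsolutions $Y^k\le\overline Y$ with
$$\xi-Y_T^k=(1-\varepsilon)^k(\xi-\underline Y_T).$$

Put $V^k=Y^{k+1}-Y^k\ge0$. Then $V_0^k\to0$, and $\mathcal D^kV^k-\int V^kd\Lambda^k=-\varepsilon H(Y^k)$ is decreasing. Lemma 6, applied to $(A^k-\Lambda^k\mathbf 1,B^k)$, shows that $\sup_t|V_t^k|\to0$ in probability, and hence in $L^2$. By (3.6) and the energy inequality,
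$$
E|H(Y^{k+1})_T|\le(1-\varepsilon)E|H(Y^k)_T|+c\,\big\|\sup_t|V_t^k|\big\|_{L^2}.
$$
Thus $E|H(Y^k)_T|\to0$, and Lemma 7 gives a solution of (2.1) between the barriers. The BMO property is Corollary 1.

Let $\mathcal S$ be the set of all such solutions. Repeating the construction with any two of them as $\overline Y^1,\overline Y^2$ gives an element of $\mathcal S$ below both. So there is a decreasing sequence in $\mathcal S$ along which $E\ell_0Y_0$ tends to its infimum over $\mathcal S$. Its limit $Y$ belongs to $\mathcal S$ by Lemma 7.

Given $Y'\in\mathcal S$, take $Y''\in\mathcal S$ below both $Y$ and $Y'$. Minimality gives $Y''_0=Y_0$. Lemma 6, applied to the constant sequence $Y-Y''$, gives $Y=Y''\le Y'$. Thus $Y$ is the least solution. Replacing $C$ by $-C$ gives the greatest one. ∎

## 4. A comparison theorem and its converse

**Theorem 2.** *Assume A) and B). Let $Y$ be a subsolution and $\tilde Y$ a supersolution with $Y_T\le\tilde Y_T$. Then $Y\le\tilde Y$ under either of the following conditions.*

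*C1) $f_ye\le\kappa_te$ and $g_ye\le0$, where $\kappa\ge0$ is predictable and $\int_0^T\kappa\,dK$ is bounded.*

*C2) For each $\ell\in C^*$, the functions $\ell f$ and $\ell g$ are concave in $(y,z)$ and $(y,u)$. Moreover $\tilde Y-Y^0\ge\varepsilon e$ for some subsolution $Y^0$ and some $\varepsilon>0$.*

*Proof.* All the martingale parts belong to BMO by Corollary 1. In both cases we apply Lemma 5 to $V=\tilde Y-Y$.

Under C1) take the pair of Lemma 3. Then $\mathcal DV=H(\tilde Y)-H(Y)$ is decreasing, and $dA\,e\le\kappa e\,dK$. Hence we may take $X=\exp(-\int\kappa\,dK)\,e$.

Under C2) construct the pair as in Lemma 3, using the same $m^k$ for $Y$, $Y^0$ and $\tilde Y$, but evaluate the derivatives along $\tilde Y$ instead of averaging them. By concavity,
$$\mathcal D(Y'-\tilde Y)-H(Y')+H(\tilde Y)$$
is increasing for $Y'=Y$ and for $Y'=Y^0$. So $\mathcal DV$ is decreasing, and we may take $X=\tilde Y-Y^0$. ∎

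**Example 1 (scalar equations).** Let $d=1$, let $\xi$ be bounded, and let $g(t,y,u)=g_tu^2$ with $g_t$ bounded. Suppose that $|f_y|\le k_t$ and $|f_z|\le k_t+\theta|z|$, and that $\int_0^T(|f(t,0,0)|+k_t+k_t^2)\,dK_t$ is bounded. Then A), B) and C1) hold on every bounded interval $U$. As barriers take $\pm s$, where
$$ds=-(|f(t,0,0)|+k_ts)\,dK$$
and $s_0$ is large. Hence there is a unique bounded solution. This is Theorem 1 of [24], without its hypothesis on second derivatives.

In the next two examples $\mathbb R^d$ is the space of symmetric $m\times m$ matrices, and $C$ is the cone of nonnegative definite ones. For an $m\times m$ matrix $p$ put $b_p(v)=p^*v+vp$. Since $\exp(tb_p)$ is a congruence, $b_p\in\mathfrak g$. Also
$$
b_p^2(v)=2p^*vp+b_{p^2}(v). \tag{4.1}
$$

**Example 2 (the Riccati equation).** Let $g=0$ and $f=\min_\Theta f^\Theta$, where
$$
f^\Theta=b_{\alpha+\beta\Theta}(y)+\sum_j\Big[(\gamma_j+\delta_j\Theta)^*y(\gamma_j+\delta_j\Theta)+b_{\gamma_j+\delta_j\Theta}(z_j)\Big]+Q+\Theta^*R\,\Theta .
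$$
The coefficients are predictable matrices. Assume that $Q\ge0$, that $R$ is uniformly positive definite, and that the $\delta_j$ are bounded. Assume also that
$$|\alpha|+|Q|+|\beta|^2+\sum|\gamma_j|^2\le r^2,\qquad \int_0^Tr^2dK\in L^\infty .$$
*Then for every bounded $\xi\ge0$ there is exactly one bounded nonnegative solution.*

To see this, take $U=\{-\eta\mathbf 1\ll y\ll\kappa\mathbf 1\}$, with $\eta$ small and $\kappa$ large. The minimum in the matrix order is attained at
$$
\Theta=-\Big(R+\sum\delta_j^*y\delta_j\Big)^{-1}\Big(\beta^*y+\sum\delta_j^*(y\gamma_j+z_j)\Big),
$$
and $|\Theta|\le c(r+|z|)$. The derivatives of $f$ are those of $f^\Theta$ with this $\Theta$ frozen. This gives A), and (4.1) gives B). Each $\ell f$ is concave, being a minimum of affine functions.

The process $0$ is a subsolution. Since $f(t,s\mathbf 1,0)\le c(1+s)r^2\mathbf 1$ for $s\ge0$, a supersolution dominating $\xi$ is $s_t\mathbf 1$, where $ds=-c(1+s)r^2dK$ and $s_0$ is large. Theorem 1 gives existence.

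Since $f(t,-s\mathbf 1,0)\ge-csr^2\mathbf 1$ for $0\le s<\eta$, the process $Y^0=-\frac\eta2\exp(-c\int r^2dK)\mathbf 1$ is a subsolution. Theorem 2 with C2) gives uniqueness. For a Brownian filtration and bounded coefficients this is Tang's theorem [23].

**Example 3 (indefinite nonlinear weights).** Let
$$
f=-\sum_{j=1}^nz_j\big(y+R_j(t,y)\big)^{-1}z_j,\qquad g=-u\big(y+R_0(t,y)\big)^{-1}u .
$$
The $R_j$ are predictable, symmetric, $C^1$ and increasing in $y$, with bounded derivatives. The inverses are assumed to be bounded on $U$, and they may have any signature.

Condition A) is clear. With $p=(y+R_0)^{-1}u$ we have $g_u=-b_p$ and $g_yv=p^*(v+(R_0)_yv)p$, and similarly for $f$. So B) follows from (4.1). By Remark 2, the equation is solvable for every $\xi$ with values in a compact subset of $U$.

We now show that B) is exactly the comparison property.

**Theorem 3.** *Let $M$ be a Brownian motion generating the filtration, and let $f=f(y,z)$ be nonrandom and of class $C^1$, with no growth condition. Then $f$ satisfies B) if and only if the following holds: for every constant horizon $T$, any two solutions with bounded $Z$ and with $Y_T\le\tilde Y_T$ satisfy $Y_0\le\tilde Y_0$.*

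*Proof.* Assume B). The pair constructed in Lemma 3 for two such solutions has bounded coefficients. So Lemma 5 applies with $X_t=\exp(-ct)\,e$.

Conversely, fix $(y,z)$ and $(v,\ell)\in\Pi$, and put $a=f_y(y,z)$, $b_j=f_{z_j}(y,z)$. Choose a smooth $\psi:\mathbb R^n\to U$, equal to $y$ outside a compact set, with $\psi(0)=y$ and $\partial_j\psi(0)=z_j$. Let $w:\mathbb R^n\to C$ be smooth and compactly supported, with $w(0)=v$.

For small $\varepsilon\ge0$ consider
$$
\partial_tu^\varepsilon=\tfrac12\Delta u^\varepsilon+f(u^\varepsilon,\nabla u^\varepsilon),\qquad u^\varepsilon(0,\cdot)=\psi+\varepsilon w .
$$
Since $f$ is locally Lipschitz, this problem has a solution for a short time that is $C^{1,2}$ up to $t=0$, has bounded gradient, and takes values in a compact subset of $U$. This is the standard local existence theorem for semilinear parabolic equations [16, Chapter 7].

For small $T$ the processes $u^\varepsilon(T-t,M_t)$ are solutions of the BSDE. Hence $\ell(u^\varepsilon-u^0)(T,0)\ge0$, with equality at $T=0$. Differentiate at $T=0$, divide by $\varepsilon$ and let $\varepsilon\to0$. We obtain
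$$
\ell\Big(\tfrac12\Delta w(0)+av+\sum b_j\partial_jw(0)\Big)\ge0 .
$$

First take $w(x)=\exp(kx_j)v$ near the origin. Then $\ell av+k\,\ell b_jv\ge0$ for all real $k$, so $\ell b_jv=0$. As $(v,\ell)$ was arbitrary, $b_j\in\mathfrak g$. We may therefore take $w(x)=\exp(-\sum x_jb_j)v$ near the origin, which gives $\ell av\ge\frac12\sum\ell b_j^2v$. ∎

## 5. The structure of order-preserving generators

The cone $C$ is *decomposable* if $C=(C\cap E)+(C\cap E')$ for some nontrivial splitting $\mathbb R^d=E\oplus E'$. Write $C=C_1\oplus\dots\oplus C_k$, where each $C_i$ is an indecomposable proper cone in a subspace $E_i$. Let $f^i$ and $z^i=(z^i_1,\dots,z_n^i)$ denote the components in $E_i$.

**Theorem 4.** *Let $f(y,z)$ be of class $C^1$ and satisfy B), with no growth condition.*

*(i) The component $f^i$ depends on $z$ only through $z^i$.*

*(ii) If $\dim E_i\ge2$, then $f^i$ is a polynomial of degree at most two in $z^i$. If in addition $f_y$ is bounded, then $f^i$ is affine in $z^i$.*

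*(iii) For the cone of nonnegative definite $m\times m$ matrices, $m\ge2$,*
$$
f(y,z)=Q(y)+\sum_j\big(\gamma_j(y)^*z_j+z_j\gamma_j(y)\big)+\sum_{j,k}z_jP_{jk}(y)z_k,\qquad P_{kj}=P_{jk}^* .
$$

The proof rests on an algebraic lemma.

**Lemma 8.** *Let $C$ be indecomposable and $d\ge2$.*

*(a) If $b\in\mathfrak g$ and $\ell b^2v=0$ on $\Pi$, then $b$ is a multiple of the identity.*

*(b) If $q:(\mathbb R^d)^3\to\mathbb R^d$ is symmetric and trilinear, and $q(x,x',\cdot)\in\mathfrak g$ for all $x,x'$, then $q=0$.*

*Proof.* Let $\Sigma=\{x\in C:\ell_0x=1\}$. Let $\mathcal V$ be the set of points of $\Sigma$ that are farthest in $\Sigma$ from some point of $\mathbb R^d$.

The closed convex hull of $\mathcal V$ is $\Sigma$. Otherwise some $x_0\in\Sigma$ and some vector $\nu$ satisfy $\nu\cdot x_0>\sup_{v\in\mathcal V}\nu\cdot v$. For large $t$, the point $x_0$ is then farther from $-t\nu$ than every point of $\mathcal V$, which is impossible.

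If $v\in\mathcal V$ is farthest from $w$, put $\ell_vx=2(x-(\ell_0x)v)\cdot(w-v)$. The inequality $|x-w|\le|v-w|$ becomes
$$
\ell_vx\ge|x-v|^2\qquad(x\in\Sigma). \tag{5.1}
$$
Thus $(v,\ell_v)\in\Pi$ and $C\cap\ker\ell_v=\mathbb R_+v$.

Suppose that $b\in\mathfrak g$ and $\ell_vb^2v=0$. By (5.1), the curve $x(t)=\exp(tb)v/(\ell_0\exp(tb)v)$ satisfies $|x(t)-v|^2=O(|t|^3)$. Hence $x'(0)=0$. We have shown that
$$
b\in\mathfrak g,\quad \ell_vb^2v=0\quad\Longrightarrow\quad bv\in\mathbb Rv . \tag{5.2}
$$

(a) By (5.2), every $v\in\mathcal V$ is an eigenvector of $b$. The direct sum of the intersections of $C$ with the eigenspaces of $b$ is a closed convex cone containing $\mathcal V$, so it equals $C$. Since $C$ is indecomposable, there is only one eigenspace, and it is the whole space.

(b) We first show that $\mathfrak g$ contains no nonzero map $b:x\mapsto\beta(x)v$ with $v\in C$. If $\beta(v)=0$, then $\exp(tb)x=x+t\beta(x)v$ is a line in $C$ for a suitable $x\in C$, which is impossible. Otherwise normalize $\beta(v)=1$. Then $x+(\exp(t)-1)\beta(x)v\in C$ for all $x\in C$ and all $t$. Letting $t\to\pm\infty$ gives $\beta(x)v\in C$ and $x-\beta(x)v\in C$. This would decompose $C$.

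Now fix $v\in\mathcal V$ and $a\in\mathbb R^d$, and put $b=q(a,v,\cdot)\in\mathfrak g$. For every $x$,
$$\ell_vbx=\ell_vq(a,x,v)=0,$$
because $q(a,x,\cdot)\in\mathfrak g$. By (5.2), $q(v,v,a)=bv\in\mathbb Rv$. As $a$ is arbitrary, the previous paragraph gives $q(v,v,\cdot)=0$, and so $bv=0$.

Suppose that $bu=\mu u$ with $u\in C\setminus\{0\}$ and $\mu\ne0$. Then $\ell_vu=0$, so $u\in\mathbb Rv$ and $bu=0$, a contradiction. The eigenvector theorem of [22], applied to $b$ and to $-b$, now shows that all eigenvalues of $b$ are purely imaginary. Hence $\operatorname{tr}b=0$. Since $\mathcal V$ spans $\mathbb R^d$, we get $\operatorname{tr}q(a,\zeta,\cdot)=0$ for all $a$ and $\zeta$.

For $x\in\operatorname{int}C$, Lemma 1(ii) and symmetry give
$$
D^2\Phi(x)\big(\zeta,q(a,x,x)\big)=x^\sharp q(a,x,\zeta)=x^\sharp q(a,\zeta,x)=\operatorname{tr}q(a,\zeta,\cdot)=0 .
$$
Thus $q(a,x,x)=0$ on an open set of $x$, and $q=0$. ∎

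*Proof of Theorem 4.* (i) Let $v\in C_{i'}$, and let $\ell\in C_i^*$ be extended by zero to the other summands, where $i'\ne i$. Then $(v,\ell)\in\Pi$. So all elements of $\mathfrak g$ are block diagonal, which is (i).

(ii) With the other components of $y$ frozen, $f^i$ satisfies B) for the cone $C_i$. We may therefore assume that $C$ is indecomposable and $d\ge2$.

Mollification in $z$ preserves the condition $f_{z_j}\in\mathfrak g$. By Lemma 8(b), the third derivative of the mollified function with respect to each single variable $z_j$ vanishes. Passing to the limit, we see that $f(y,\cdot)$ is a polynomial of degree at most $2n$. Its coefficients are of class $C^1$ in $y$, because they are fixed linear combinations of values of $f$.

Let $\mu$ be the largest degree that occurs for $y\in U$. Then $f_y$ also has degree at most $\mu$. Choose $y$ at which the degree is $\mu$, and let $P(z)$ be the homogeneous part of $f(y,\cdot)$ of that degree. By B) and Lemma 1(i),
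$$
0\le\ell f_{z_j}(y,z)^2v\le2\,\ell f_y(y,z)v\qquad\text{for }(v,\ell)\in\Pi .
$$

Suppose that $\mu\ge3$, or that $\mu=2$ and $f_y$ is bounded. Replace $z$ by $sz$, divide by $s^{2\mu-2}$ and let $s\to\infty$. We obtain $\ell P_{z_j}(z)^2v=0$ on $\Pi$. By Lemma 8(a), $P_{z_j}(z)=\lambda_j(z)\mathbf 1$.

Symmetry of second derivatives gives
$$
(D_{z_k}\lambda_j\,w')\,w=(D_{z_j}\lambda_k\,w)\,w'\qquad\text{for all }w,w'\in\mathbb R^d .
$$
Choosing $w$ linearly independent of $w'$ shows that every $\lambda_j$ is constant. Then $P$ is affine, a contradiction.

(iii) This cone is indecomposable, since its extreme vectors $ww^*$, $w\neq0$, form a connected spanning set. Its automorphisms are the congruences [21]. Hence $\mathfrak g=\{b_p\}$, and the map $p\mapsto b_p$ is injective. This gives the form of the linear terms.

By (ii) it remains to identify the bilinear map $q=f_{z_jz_k}$, both of whose partial maps lie in $\mathfrak g$. Write
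$$q(x,x')=xp(x')+p(x')^*x,$$
with $p$ linear. Let $u\in\mathbb R^m$ satisfy $x'u=0$. Then $u^*q(x,x')u=0$ for all $x$, because $q(x,\cdot)\in\mathfrak g$. It follows that $p(x')u=0$.

Apply this with $x'=ww^*$ and $u=w_\beta e_\alpha-w_\alpha e_\beta$, where $(e_\alpha)$ is the standard basis. We get
$$w_\beta\,p(ww^*)e_\alpha=w_\alpha\,p(ww^*)e_\beta .$$
So the polynomial $p(ww^*)e_\alpha$ is divisible by $w_\alpha$, and the quotient is a linear map $P_0w$ that does not depend on $\alpha$. Therefore $p(x')=P_0x'$ and $q(x,x')=xP_0x'+x'P_0^*x$. Summing over $j$ and $k$ gives the formula. ∎

Part (ii) explains why Theorem 1 cannot be proved by the usual truncation of the generator: on a summand of dimension at least two, truncating a quadratic term destroys comparison. It also shows that, when all summands have dimension at least two, quadratic growth need not be assumed.

**Corollary 2.** *Let $C$ have no one-dimensional direct summand. In the setting of Theorem 3, let $f\in C^1$ have the comparison property stated there. Then the conclusions of Theorem 1 hold, with no growth assumption on $f$.*

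*Proof.* Theorem 3 gives B). By Theorem 4, $f$ is a polynomial of degree at most two in $z$, with coefficients of class $C^1$ in $y$. Hence A) holds, with $r=1$, on every open order interval whose closure lies in $U$. Apply Theorem 1 on such an interval containing the ranges of the barriers in a compact subset. ∎

## References

[1] A. Bensoussan, J. Frehse, Smooth solutions of systems of quasilinear parabolic equations, *ESAIM Control Optim. Calc. Var.* 8 (2002), 169–193.

[2] J.-M. Bismut, Linear quadratic optimal stochastic control with random coefficients, *SIAM J. Control Optim.* 14 (1976), 419–444.

[3] P. Cheridito, K. Nam, Multidimensional quadratic and subquadratic BSDEs with special structure, *Stochastics* 87 (2015), 871–884.

[4] R. W. R. Darling, Constructing gamma-martingales with prescribed limit, using backwards SDE, *Ann. Probab.* 23 (1995), 1234–1261.

[5] K. Du, Solvability conditions for indefinite linear quadratic optimal stochastic control problems and associated stochastic Riccati equations, *SIAM J. Control Optim.* 53 (2015), 3673–3689.

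[6] S. Fan, Y. Hu, S. Tang, Systems of quadratic BSDEs with unbounded terminal data, arXiv:2611.29271.

[7] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[8] C. Frei, G. dos Reis, A financial market with interacting investors: does an equilibrium exist?, *Math. Financ. Econ.* 4 (2011), 161–182.

[9] Y. Hu, S. Peng, On the comparison theorem for multidimensional BSDEs, *C. R. Math. Acad. Sci. Paris* 343 (2006), 135–140.

[10] Y. Hu, S. Tang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators, *Stochastic Process. Appl.* 126 (2016), 1066–1086.

[11] Z. Huang, G. Shao, L. Wang, Q. Zhang, A two-sided monotone iteration for extended stochastic Riccati equations: convergence and stability, arXiv:2608.07977.

[12] J. Jackson, G. Žitković, Existence and uniqueness for non-Markovian triangular quadratic BSDEs, *SIAM J. Control Optim.* 60 (2022); arXiv:2101.12302.

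[13] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.

[14] M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, *Ann. Probab.* 28 (2000), 558–602.

[15] B. Lemmens, H. van Imhoff, O. van Gaans, On the linearity of order-isomorphisms, arXiv:1904.06393.

[16] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[17] M.-A. Morlais, Quadratic BSDEs driven by a continuous martingale and applications to the utility maximization problem, *Finance Stoch.* 13 (2009), 121–150.

[18] S. Peng, Open problems on backward stochastic differential equations, in *Control of Distributed Parameter and Stochastic Systems*, Kluwer, 1999, 265–273.

[19] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[20] D. H. Sattinger, Monotone methods in nonlinear elliptic and parabolic boundary value problems, *Indiana Univ. Math. J.* 21 (1972), 979–1000.

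[21] H. Schneider, Positive operators and an inertia theorem, *Numer. Math.* 7 (1965), 11–17.

[22] H. Schneider, M. Vidyasagar, Cross-positive matrices, *SIAM J. Numer. Anal.* 7 (1970), 508–519.

[23] S. Tang, General linear quadratic optimal stochastic control problems with random coefficients: linear stochastic Hamilton systems and backward stochastic Riccati equations, *SIAM J. Control Optim.* 42 (2003), 53–75.

[24] R. Tevzadze, Solvability of backward stochastic differential equations with quadratic growth, *Stochastic Process. Appl.* 118 (2008), 503–515.

[25] S. Wang, Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game, arXiv:2609.29762.

[26] H. Xing, G. Žitković, A class of globally solvable Markovian quadratic BSDE systems and applications, *Ann. Probab.* 46 (2018), 491–550.

[27] E. C. Zeeman, Causality implies the Lorentz group, *J. Math. Phys.* 5 (1964), 490–493.
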